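\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\hP}{\widehat{\mathcal P}}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\bb}{{\boldsymbol\beta}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Automorphisms of Noncommutative Hardy Algebras]
{Automorphisms of Noncommutative Hardy Algebras on Regular $\Lambda$-polyballs}
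\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davidson and Pitts proved in 1998 that the automorphism group of the noncommutative analytic Toeplitz algebra $F_n^\infty$, $2\le n<\infty$, maps onto the conformal group of the ball $\BB_n$. They called the elements of the kernel quasi-inner, and their work left open whether these automorphisms are inner.

We show that they are. More generally, every algebraic isomorphism between Popescu's Hardy algebras $F^\infty({\bf B}_\Lambda)$, with at least two generators in each row, is in a unique way the composition of a unitary equivalence, given by a noncommutative Berezin kernel, and an inner automorphism $f\mapsto gfg^{-1}$. Its norm and its completely bounded norm both equal $\|g\|\|g^{-1}\|$, and the algebra determines $\Lambda$ up to relabeling. For the noncommutative disc algebra the answer is the opposite: there are continuum many quasi-inner automorphisms which are distinct modulo inner ones. We also find all the free holomorphic automorphisms of the noncommutative spectral ball.
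\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Preliminaries on Hardy algebras and Berezin transforms
\item[2.] Berezin kernels and geometric isomorphisms
\item[3.] Traces of Berezin transforms and formal conjugacy
\item[4.] Inner automorphisms and classification
\item[5.] Outer automorphisms of the noncommutative disc algebra
\item[6.] Automorphisms of the noncommutative spectral ball
\end{enumerate}
\quad References
}

\section*{Introduction}

Let $S_1,\ldots,S_n$, $2\le n<\infty$, be the left creation operators on the full Fock space. The unital norm closed algebra $\cA_n$ and the weakly closed algebra $F_n^\infty$ which they generate were introduced by Popescu \cite{Po-von} as free analogues of the disc algebra and of $H^\infty$. Each $f\in F_n^\infty$ can be evaluated at the points of the open unit ball $\BB_n\subset\CC^n$. An automorphism $\theta$ of either algebra is called {\it quasi-inner} if $\theta(f)(z)=f(z)$ for all $f$ and all $z\in\BB_n$. Here and below, isomorphisms are only assumed to be linear, multiplicative and bijective.

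Davidson and Pitts \cite{DP} obtained an exact sequence
$$
1\longrightarrow \text{\rm q-Inn}(F_n^\infty)\longrightarrow \Aut(F_n^\infty)\longrightarrow \Aut(\BB_n)\longrightarrow 1,
$$
which splits by a construction of Voiculescu \cite{V}. The inner automorphisms $\Ad_g(f):=gfg^{-1}$ are quasi-inner. To determine the automorphism group one has to answer the following question.
\begin{center}
{\it Is every quasi-inner automorphism of $F_n^\infty$ inner?}
\end{center}

To our knowledge, the question has remained open, and the closest work is that of Salomon, Shalit and Shamovich \cite{SSS}. They realized the automorphisms of $F_n^\infty$ as free holomorphic automorphisms of the noncommutative spectral ball. They also proved a Cartan type theorem, in the spirit of Ransford and White \cite{RW}, by which a quasi-inner automorphism moves each irreducible tuple of matrices within its similarity class. This does not show that the similarities are the values of a single free holomorphic function, or that such a function is bounded. On the infinitesimal level, Huang and Ma \cite{HM} proved that the derivations of $\cA_n$ into $F_n^\infty$ are inner. Isometric isomorphisms are much better understood. See Popescu \cite{Po-auto}, \cite{Po-polyauto} for balls and polyballs, and Power and Solel \cite{PS} for two rows subject to a unitary commutation relation.

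In this paper we answer the question affirmatively for $F_n^\infty$ and negatively for $\cA_n$. We work with the Hardy algebras $F^\infty({\bf B}_\Lambda)$ of \cite{Po-funct}, which are generated by $k$ doubly $\Lambda$-commuting row isometries \cite{Po-twisted}. The case $k=1$ gives $F_n^\infty$. The functional calculus of \cite{Po-funct} substitutes an operator tuple $T$ into an element of the Hardy algebra by means of the noncommutative Berezin kernel,
$$
\Psi_T(f)=K_T^*(f\otimes I)K_T .
$$
Two of our constructions can be written in this form. When $T$ is a linear or M\"obius transform of the generators, $K_T$ is unitary and yields an isometric isomorphism. When $T$ is a tuple of matrices, the trace of $\Psi_T(f)$ is controlled by the spectral radius of $f$, which no automorphism can change.

Section 1 contains the results quoted from \cite{Po-funct} and three elementary lemmas. In Section 2, we construct the unitarily implemented isomorphisms just mentioned, which we call {\it geometric}, and use them to reduce the problem to automorphisms tangent to the identity. In Section 3, we show that such an automorphism is a conjugation by a formal power series. The iteration argument used there is Cartan's, in the spectral form of \cite{RW} and \cite{SSS}. We also need a fact on derivations of free algebras which appears in work of Alekseev, Kawazumi, Kuno and Naef \cite{AKKN}, and we include its proof.

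In Section 4, we prove that the conjugating series and its inverse are bounded multipliers. This gives the main result: if all rows have at least two entries, then each isomorphism $\theta:F^\infty({\bf B}_\Lambda)\to F^\infty({\bf B}_{\Lambda'})$ satisfies
$$
\theta=\Ad_g\circ\,\gamma,\qquad \|\theta\|=\|\theta\|_{cb}=\|\theta^{-1}\|=\|g\|\|g^{-1}\|,
$$
where $\gamma$ is geometric and $g$ is invertible in $F^\infty({\bf B}_{\Lambda'})$. Consequently, the Hardy algebra determines $\Lambda$ up to relabeling. By contrast, the twisted tensor product of two Cuntz algebras does not depend on a scalar unimodular twist \cite{KOPWY}.

In Section 5, we use a representation discovered by Read \cite{Re} to construct quasi-inner automorphisms of $\cA_n$ which are not inner. In Section 6, we show that the free holomorphic automorphisms of the spectral ball are exactly the maps $X\mapsto g(X)\varphi(X)g(X)^{-1}$, where $\varphi$ is geometric and $g$ is an invertible free holomorphic function.

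\section{Preliminaries on Hardy algebras and Berezin transforms}

In this section, we describe the Hardy algebras as algebras of power series and collect the facts about them that will be needed.

Throughout, $k\ge1$ and $2\le n_i<\infty$ for $i\in\{1,\ldots,k\}$. For $i\ne j$ we are given unimodular numbers $\lambda_{ij}(s,t)$, where $1\le s\le n_i$ and $1\le t\le n_j$, with $\lambda_{ji}(t,s)=\overline{\lambda_{ij}(s,t)}$. The symbol $\Lambda$ stands for all these data. Objects attached to a second system $\Lambda'$ carry a prime.

Let $\cP$ be the unital algebra with generators $Z_{i,s}$ and relations
\begin{equation}\label{rel}
Z_{i,s}Z_{j,t}=\lambda_{ij}(s,t)Z_{j,t}Z_{i,s},\qquad i\ne j.
\end{equation}
The generators $Z_{i,1},\ldots,Z_{i,n_i}$ form the $i$-th {\it row}. Their span is denoted by $V_i$, and $V:=V_1\oplus\cdots\oplus V_k$. They generate a free algebra $\cP^{(i)}$, and $E_i:\cP\to\cP^{(i)}$ is the homomorphism which fixes row $i$ and annihilates the other rows.

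Let $\FF_n^+$ be the monoid of words in the letters $1,\ldots,n$. For a word $\alpha=s_1\cdots s_m$ put $|\alpha|:=m$ and $Z_{i,\alpha}:=Z_{i,s_1}\cdots Z_{i,s_m}$. The monomials
$$
Z_\bb:=Z_{1,\beta_1}\cdots Z_{k,\beta_k},\qquad \bb\in\FF_{n_1}^+\times\cdots\times\FF_{n_k}^+,
$$
form a basis of $\cP$, and $Z_\ba Z_\bb$ is a unimodular multiple of $Z_{\ba\bb}$. The {\it multidegree} of $Z_\bb$ is $(|\beta_1|,\ldots,|\beta_k|)$ and its degree is $|\bb|:=\sum_i|\beta_i|$.

Let $\hP$ be the algebra of formal series $f=\sum c_\bb Z_\bb$. We write $f_m$ for the homogeneous part of degree $m$ and $f(0)$ for the constant term. The {\it order} of $f$ is the least $m$ with $f_m\neq0$. The series with $\|f\|_2^2:=\sum|c_\bb|^2<\infty$ form a Hilbert space $\ell^2$. The operators $S_{i,s}$ of left multiplication by $Z_{i,s}$ on $\ell^2$ are {\it doubly $\Lambda$-commuting row isometries}, that is, they satisfy \eqref{rel} and
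\begin{equation}\label{double}
S_{i,s}^*S_{i,t}=\delta_{st}I,\qquad S_{i,s}^*S_{j,t}=\overline{\lambda_{ij}(s,t)}S_{j,t}S_{i,s}^*\quad(i\ne j).
\end{equation}

The Hardy algebra $F^\infty({\bf B}_\Lambda)$ consists of the series $f$ for which
$$
\|f\|:=\sup\{\|fp\|_2:\ p\in\cP,\ \|p\|_2\le1\}<\infty .
$$
We identify such a series with the operator of left multiplication by it on $\ell^2$. Then $F^\infty({\bf B}_\Lambda)$ is the WOT-closure of $\cP$ \cite[Theorem 2.1]{Po-funct}. The norm closure of $\cP$ is denoted by $\cA({\bf B}_\Lambda)$. Note that $\|f\|_2\le\|f\|$, with equality for $f\in V_i$. To treat both algebras at once, we let $(\cB,\cB')$ stand for either $(F^\infty({\bf B}_\Lambda),F^\infty({\bf B}_{\Lambda'}))$ or $(\cA({\bf B}_\Lambda),\cA({\bf B}_{\Lambda'}))$.

Let $T=(T_1,\ldots,T_k)$ be row contractions on $\cH$ whose entries satisfy \eqref{rel}. Put
$$
\Phi_{T_i}(Y):=\sum_sT_{i,s}YT_{i,s}^*,\qquad \Delta_T(I):=(id-\Phi_{T_k})\circ\cdots\circ(id-\Phi_{T_1})(I).
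$$
The tuple belongs to the {\it regular $\Lambda$-polyball} ${\bf B}_\Lambda(\cH)$ if $\Delta_{rT}(I)\ge0$ for $0\le r<1$. Its Berezin kernel and Berezin transform are
$$
K_Th:=\sum_\bb Z_\bb\otimes\Delta_T(I)^{1/2}T_\bb^*h,\qquad \Psi_T(f):=K_T^*(f\otimes I)K_T .
$$

\begin{theorem}[{\cite[Theorem 3.1, Lemma 3.2]{Po-funct}}]\label{calculus}
If $\cH$ is separable and $T\in r{\bf B}_\Lambda(\cH)$ for some $0\le r<1$, then $\Psi_T$ is a unital completely contractive homomorphism on $F^\infty({\bf B}_\Lambda)$, and $\Psi_T(f)=\sum_mf_m(T)$ with convergence in norm.
\end{theorem}

Let $X=(X_1,\ldots,X_{n_i})$ be a {\it strict row contraction} of $\nu\times\nu$ matrices, that is, $\|\sum_sX_sX_s^*\|<1$. The theorem applies to the tuple which has $X$ in row $i$ and zeros elsewhere. We denote the resulting homomorphism by
\begin{equation}\label{axis}
\Psi_{i,X}(f)=\sum_{m\ge0}(E_if_m)(X).
\end{equation}

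\begin{lemma}\label{continuity}
Every isomorphism $\theta:\cB\to\cB'$ is bounded.
\end{lemma}

\begin{proof}
Order each $\FF_{n_i}^+$ by length and then lexicographically. Order the tuples $\bb$ by degree and then by the first component in which they differ. This is a well-ordering which is preserved by left and right multiplication. If $cZ_\bb$ is the least term of $f\ne0$, then the least term of $f^l$ has a coefficient of modulus $|c|^l$. Hence the spectral radius $r(f)$ is at least $|c|$. Thus our algebras contain no nonzero quasinilpotent elements and are semisimple. By Johnson's theorem \cite{J}, a homomorphism from a Banach algebra onto a semisimple Banach algebra is continuous.
\end{proof}

\begin{lemma}\label{gleason}
Let $\zeta_i=(\zeta_{i,1},\ldots,\zeta_{i,n_i})\in\BB_{n_i}$ for each $i$. Every $f\in\cB$ can be written as
$$
f=c+\sum_{i,s}(Z_{i,s}-\zeta_{i,s})f_{i,s},\qquad c\in\CC,\quad f_{i,s}\in\cB.
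$$
\end{lemma}

\begin{proof}
Fix $i$. Let $Q_mf$ be the sum of the terms of $f$ which have exactly $m$ letters from row $i$. The map $Q_m$ is a Fourier coefficient of the unitarily implemented circle action which rotates row $i$. Hence it is a contraction on $\cB$. For $N\ge1$ there is a unique expansion
$$
\widetilde f:=f-\sum_{m<N}Q_mf=\sum_{|\alpha|=N}Z_{i,\alpha}\,(B_\alpha f),
$$
in which $B_\alpha f$ is obtained by applying $S_{i,\alpha}^*$ to the vector $f\in\ell^2$. Left multiplication by $\sum_{|\alpha|=N}c_\alpha B_\alpha f$ is the composition of left multiplication by $\widetilde f$ with $\sum c_\alpha S_{i,\alpha}^*$. Therefore
$$
\Big\|\sum_{|\alpha|=N}c_\alpha B_\alpha f\Big\|\le(N+1)\Big(\sum|c_\alpha|^2\Big)^{1/2}\|f\|.
$$
Since the maps $B_\alpha$ preserve $\cP$, they act on $\cB$. The operator $B:=\sum_s\zeta_{i,s}B_s$ satisfies $\|B^N\|\le(N+1)\|\zeta_i\|^N$, so $h:=\sum_{N\ge0}B^Nf$ belongs to $\cB$. We have
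$$
f=h-Bh=Q_0h+\sum_s(Z_{i,s}-\zeta_{i,s})B_sh .
$$
The series $Q_0h$ involves neither row $i$ nor any row which is absent from $f$. Applying this step for $i=1,\ldots,k$ in turn leaves a constant remainder.
\end{proof}

We say that an isomorphism $\theta:\cB\to\cB'$ {\it fixes the origin} if $\theta(Z_{i,s})(0)=0$ for all $i,s$. Iterating Lemma \ref{gleason} with $\zeta=0$, we see that an element of $\cB$ of order at least $m$ lies in $\sum_{|\bb|=m}Z_\bb\cB$. Hence such a $\theta$ does not decrease the order, and it is the restriction to $\cB$ of the formal substitution $Z_{i,s}\mapsto\theta(Z_{i,s})$. It follows that $\theta^{-1}$ also fixes the origin, and that the {\it linear parts} $v\mapsto\theta(v)_1$, $v\in V$, and $v\mapsto\theta^{-1}(v)_1$, $v\in V'$, are mutually inverse.

For $N\ge1$, let $\omega_N:=1\cdots12$ be the word made of $N$ letters $1$ followed by one letter $2$.

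\begin{lemma}\label{marker}
If $\alpha\omega_N\beta=\alpha'\omega_N\beta'$ in $\FF_n^+$ and $|\alpha|,|\alpha'|\le N$, then $\alpha=\alpha'$ and $\beta=\beta'$.
\end{lemma}

\begin{proof}
If $|\alpha|>|\alpha'|$, then the letter in position $|\alpha'|+N+1$ is $1$ on the left and $2$ on the right. By symmetry $|\alpha|=|\alpha'|$, and the assertion follows.
\end{proof}

\section{Berezin kernels and geometric isomorphisms}

In this section, we construct two families of unitarily implemented isomorphisms and show that they account for the constant and linear terms of any isomorphism. For a single row the construction goes back to \cite{V}; see also \cite{DP}, \cite{Po-auto} and \cite{PS}.

\begin{lemma}\label{unitary}
Let $T_{i,s}\in\cA({\bf B}_{\Lambda'})$ be doubly $\Lambda$-commuting row isometries which generate $\cA({\bf B}_{\Lambda'})$ as a unital Banach algebra. Suppose that some unit vector $\xi$, cyclic for this algebra, is annihilated by every $T_{i,s}^*$. Then $\Delta_T(I)$ is the projection onto $\CC\xi$, the kernel $K_T$ is a unitary operator onto $\ell^2\otimes\CC\xi$, and $\Psi_T$ is an isomorphism of $\cB$ onto $\cB'$ with $\Psi_T(Z_{i,s})=T_{i,s}$.
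\end{lemma}

\begin{proof}
Let $\ba\ne\bb$. By \eqref{rel} and \eqref{double}, the operator $T_\ba^*T_\bb$ is either zero or a multiple of some $T_{\bb'}T_{\ba'}^*$, where $\ba'$ and $\bb'$ are not both trivial. Hence the vectors $T_\bb\xi$ are orthonormal, and they are total because $\xi$ is cyclic. Thus $Up:=p(T)\xi$, $p\in\cP$, extends to a unitary operator with $US_{i,s}U^*=T_{i,s}$. In particular $T$ lies in the regular $\Lambda$-polyball. Since $\Delta_S(I)$ is the projection onto the constants, $\Delta_T(I)$ is the projection onto $\CC\xi$, and $K_Th=U^*h\otimes\xi$. So $\Psi_T(f)=UfU^*$. This maps $\cA({\bf B}_\Lambda)$ onto $\cA({\bf B}_{\Lambda'})$, and hence does the same for their WOT-closures.
\end{proof}

A linear map $L:V\to V'$ is called {\it admissible} if the elements $LZ_{i,s}$ satisfy \eqref{rel} and, for some bijection $\sigma$ between the sets of rows, $L$ maps each $V_i$ unitarily onto $V'_{\sigma(i)}$. Write $LZ_{i,s}=\sum_{s'}a^i_{s's}Z'_{\sigma(i),s'}$. Comparing coefficients shows that \eqref{rel} for these elements is equivalent to
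\begin{equation}\label{adm}
\lambda'_{\sigma(i)\sigma(j)}(s',t')=\lambda_{ij}(s,t)\qquad\text{whenever } i\ne j \text{ and } a^i_{s's}\,a^j_{t't}\ne0 .
\end{equation}
By \eqref{adm}, the operators $T_{i,s}:=LZ_{i,s}$ satisfy \eqref{double} as well. Lemma \ref{unitary}, with $\xi=1$, gives an isomorphism $\gamma_L:\cB\to\cB'$ which extends $L$.

A generator $Z_{i,s_0}$ is called {\it untwisted} if $\lambda_{ij}(s_0,t)=1$ for all $j\ne i$ and all $t$. Given such a generator and $0\le a<1$, put $u:=S_{i,s_0}$ and
\begin{equation}\label{mobius}
T_{i,s_0}:=(1-au)^{-1}(a-u),\qquad T_{i,s}:=-\sqrt{1-a^2}\,(1-au)^{-1}S_{i,s}\quad(s\ne s_0).
\end{equation}
Set $T_{j,t}:=S_{j,t}$ for $j\ne i$. The identities
$$
(1-a^2)(1-au^*)^{-1}(1-au)^{-1}=I+\sum_{l\ge1}a^l(u^l+u^{*l}),\qquad a-u=-(1-au^*)u
$$
show that $T_{i,s}^*T_{i,t}=\delta_{st}I$. Both $u$ and $u^*$ commute with the other rows, so $T$ is doubly $\Lambda$-commuting. Since $1-aT_{i,s_0}=(1-a^2)(1-au)^{-1}$, the formulas \eqref{mobius} applied to $T$ give back $S$. Hence $T$ generates $\cA({\bf B}_\Lambda)$. The unit vector $\xi:=\sqrt{1-a^2}\sum_{l\ge0}a^lZ_{i,s_0}^l$ is cyclic. It satisfies $u^*\xi=a\xi$ and is annihilated by the adjoints of the other generators, so it is annihilated by the adjoints of all entries of $T$. By Lemma \ref{unitary}, $\Psi_T$ is an automorphism of $\cB$. We call it a {\it M\"obius automorphism}.

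A {\it geometric isomorphism} is a composition of M\"obius automorphisms and maps $\gamma_L$. It is unitarily implemented, and hence completely isometric. An automorphism $\theta$ of $\cB$, or a substitution automorphism of $\hP$, is {\it tangent to the identity} if $\theta(Z_{i,s})-Z_{i,s}$ has order at least $2$ for all $i,s$.

\begin{proposition}\label{reduction}
Every isomorphism $\theta:\cB\to\cB'$ has the form $\theta_0\circ\gamma$, where $\gamma:\cB\to\cB'$ is geometric and $\theta_0$ is an automorphism of $\cB'$ tangent to the identity.
\end{proposition}

\begin{proof}
Consider the character $\phi(f):=\theta(f)(0)$ and put $\zeta_{i,s}:=\phi(Z_{i,s})$. Characters are contractive, so $\|\zeta_i\|\le1$. Suppose that $\|\zeta_i\|=1$, and let $v:=\sum_s\overline{\zeta_{i,s}}Z_{i,s}$. Then $\theta(v)=1+b+\cdots$, where $b\ne0$ is homogeneous of positive degree and the dots denote terms of higher degree. Thus $\theta(v^l)=1+lb+\cdots$ is unbounded as $l\to\infty$, while $\|v^l\|=1$. This contradicts Lemma \ref{continuity}. Therefore $\zeta_i\in\BB_{n_i}$ for all $i$.

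Let $\ell_{i,s}:=\theta(Z_{i,s})_1$. Applying $\theta$ to the decomposition in Lemma \ref{gleason}, we see that $\theta(f)_1$ lies in the span of the $\ell_{i,s}$ for every $f\in\cB$. So these elements span $V'$, and $\dim V\ge\dim V'$. By symmetry the dimensions agree, and the $\ell_{i,s}$ are linearly independent. Applying $\theta$ to \eqref{rel} and taking the terms of degree one gives
$$
(1-\lambda_{ij}(s,t))(\zeta_{i,s}\ell_{j,t}+\zeta_{j,t}\ell_{i,s})=0 .
$$
Hence $\zeta_{i,s}=0$ unless $Z_{i,s}$ is untwisted.

Suppose that $\zeta_i\ne0$. A unitary transformation of the span of the untwisted generators in row $i$, which fixes all other generators, is admissible. After composing $\theta$ on the right with such a map, we may assume that $\phi(Z_{i,s_0})=a\in(0,1)$ for one untwisted generator and that $\phi$ vanishes on the rest of row $i$. Then $\phi$ annihilates the elements \eqref{mobius}. Composing with this M\"obius automorphism makes $\zeta_i$ zero and leaves the other $\zeta_j$ unchanged. We may therefore assume that $\theta$ fixes the origin.

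The linear part $L:V\to V'$ is now a bijection, and the terms of degree two in \eqref{rel} show that the $LZ_{i,s}$ satisfy \eqref{rel}. It remains to prove that $L$ is admissible, for then $\theta\circ\gamma_L^{-1}$ is tangent to the identity.

In a free algebra, two nonzero linear elements with $xy=\lambda yx$ are proportional. So if $E_j'L$ were nonzero on two different rows, its range would be one-dimensional. But its range is $V_j'$, which has dimension at least two. Hence $E'_jL$ is nonzero on exactly one row $\kappa(j)$, and $LV_i\subset\bigoplus_{\kappa(j)=i}V'_j$. As $L$ is injective, $\kappa$ is onto, so $k'\ge k$. By symmetry $k=k'$. Thus $\kappa$ has an inverse $\sigma$, and $LV_i=V'_{\sigma(i)}$.

Let $v\in V_i$ be a unit vector and let $x\in\BB_{n'_{\sigma(i)}}$. The function $z\mapsto\Psi_{\sigma(i),zx}(\theta(v))$ is holomorphic in the unit disc and vanishes at $0$. It is bounded by $1$, because $\Psi_{\sigma(i),zx}\circ\theta$ is a character. The Schwarz lemma gives $|(Lv)(x)|\le1$, so $\|Lv\|_2\le1$. The same holds for $L^{-1}$, and therefore $L$ is unitary on each $V_i$.
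\end{proof}

\section{Traces of Berezin transforms and formal conjugacy}

In this section, we prove that an automorphism of $\cB$ tangent to the identity becomes inner in the algebra $\hP$ of formal series.

For a row $i$, an integer $m\ge0$ and an $n_i$-tuple $X$ of square matrices, define
$$
\tau_{i,m,X}(f):=\tr\,(E_if_m)(X),\qquad f\in\hP .
$$
An automorphism of $\hP$ {\it preserves traces} if it preserves all these functionals. Since $\tau_{i,m,X}(fg)=\tau_{i,m,X}(gf)$, inner automorphisms preserve traces.

\begin{lemma}\label{cartan}
Let $\theta$ be a substitution automorphism of $\hP$ tangent to the identity. Suppose that the sequence $\{\tau_{i,m,X}(\theta^lp)\}_{l\ge0}$ is bounded for all $p\in\cP$, all $i$ and $m$, and all strict row contractions $X$. Then $\theta$ preserves traces. The hypothesis holds if $\theta$ restricts to an automorphism of $\cB$.
\end{lemma}

\begin{proof}
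The map $\delta:=\theta-id$ raises the order. Hence
$$
\tau_{i,m,X}(\theta^lp)=\sum_{j=0}^m\binom lj\tau_{i,m,X}(\delta^jp)
$$
is a polynomial in $l$. Being bounded, it is constant, and so $\tau_{i,m,X}(\theta p)=\tau_{i,m,X}(p)$. This identity extends to all $X$ by homogeneity. It extends to all series because it involves only terms of degree at most $m$.

Now let $\theta$ restrict to an automorphism of $\cB$, and let $X$ be a strict row contraction of $\nu\times\nu$ matrices. Unital homomorphisms do not increase the spectral radius. So, by Theorem \ref{calculus} and \eqref{axis},
$$
\Big|\sum_{m\ge0}\tau_{i,m,X}(\theta^lp)z^m\Big|=|\tr\Psi_{i,zX}(\theta^lp)|\le\nu\,r(\theta^lp)=\nu\,r(p),\qquad|z|<1 .
$$
By Cauchy's estimates, $|\tau_{i,m,X}(\theta^lp)|\le\nu\,r(p)$ for all $l$.
\end{proof}

The next lemma is the fact about free algebras mentioned in the introduction (see \cite{AKKN}).

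\begin{lemma}\label{free}
Let $n\ge2$ and let $D$ be a derivation of $\CC\langle x_1,\ldots,x_n\rangle$ which raises degrees by $m\ge1$. If $\tr\,(Dp)(X)=0$ for all polynomials $p$ and all matrix tuples $X$, then $D=[h,\cdot\,]$ for some $h$ homogeneous of degree $m$.
\end{lemma}

\begin{proof}
Write $p\sim q$ if $p-q$ is a sum of commutators. Equivalently, the coefficients of $p$ and of $q$ have the same sum over each class of words under cyclic rotation. Given a word $s_1\cdots s_\nu$, let $X_s$ be the sum of the matrix units $e_{l,l+1}$ over those $l\in\ZZ/\nu\ZZ$ with $s_l=s$. On words $\alpha$ of length $\nu$, the function $\tr X_\alpha$ is a positive multiple of the indicator of the class of $s_1\cdots s_\nu$. Hence the hypothesis gives $Dp\sim0$ for all $p$. This property does not depend on the choice of a basis of linear generators.

Let $x$ be a member of such a basis. We claim that $Dx=[h,x]$ for some $h$ homogeneous of degree $m$. Modulo such commutators, the initial letters $x$ of a word can be moved to its end, so
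$$
Dx\equiv cx^{m+1}+\sum_uc_u\,ux^{m+1-|u|},
$$
where $u$ runs over the nonempty words of length at most $m+1$ which neither begin nor end with $x$. Take $N>m+1$. We have $[h,x]x^N\sim0$ for every $h$, and $(N+1)(Dx)x^N\sim D(x^{N+1})\sim0$. Therefore
$$
cx^{N+m+1}+\sum_uc_u\,ux^{N+m+1-|u|}\sim0 .
$$
These words are cyclically inequivalent, since $u$ is recovered by deleting the unique longest cyclic run of letters $x$. So all the coefficients vanish, which proves the claim.

Put $x:=x_1$. After subtracting an inner derivation, we may assume that $Dx=0$. Let $y$ be a linear element independent of $x$, and work in a basis containing $x$ and $y$. By the claim, $Dy=[h,y]$ with $h$ homogeneous of degree $m$. From $D(x^Ny^N)=x^N[h,y^N]\sim0$ we get
\begin{equation}\label{cyclic}
y^Nx^Nh\sim x^Ny^Nh .
\end{equation}

Let $|u|=m$, and call a maximal cyclic run of one letter {\it long} if its length is at least $N$. The cyclic word $y^Nx^Nu$ has exactly one long run of $y$ and one of $x$, and the first is followed immediately by the second. This junction determines $u$. The same holds for $x^Ny^Nu$, with $x$ and $y$ interchanged. Thus there is no cancellation within either side of \eqref{cyclic}. If $u$ occurs in $h$, then $y^Nx^Nu$ is a rotation of some $x^Ny^Nu'$. So its long run of $x$ is also followed immediately by its long run of $y$, which forces $u=x^ay^b$. By symmetry, $u$ also has the form $y^{b'}x^{a'}$. Hence $u=x^m$ or $u=y^m$.

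It follows that $Dy=c(y)[x^m,y]$ for a scalar $c(y)$. For $s>2$, the elements $[x^m,x_2]$ and $[x^m,x_s]$ are linearly independent. Taking $y=x_2$, $y=x_s$ and $y=x_2+x_s$, we obtain $c(x_s)=c(x_2)$. So $D=c(x_2)[x^m,\cdot\,]$.
\end{proof}

The functionals $\tau_{i,m,X}$ vanish on monomials which involve two different rows. We control those monomials with the commutation relations instead.

\begin{lemma}\label{twisted}
Let $D$ be a derivation of $\cP$ which raises multidegrees by ${\bf d}\in\ZZ^k$, where $m:=\sum_id_i\ge1$. Suppose that $d_j\ne0$.
\begin{enumerate}
\item[(i)] There is $h\in\cP$, either zero or of multidegree ${\bf d}$, such that $Db=[h,b]$ for all generators $b$ outside row $j$.
\item[(ii)] If $D$ vanishes on row $j$, then $D=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\omega:=\omega_{m+1}$ and $w:=Z_{j,\omega}$, and let $B$ be the restriction of $S_{j,\omega}^*$ to $\cP\subset\ell^2$. Then $B(wp)=p$, and $B$ annihilates the monomials whose $j$-th word does not begin with $\omega$. Let $b$ be a generator outside row $j$, so that $wb=\lambda bw$ with $|\lambda|=1$. Checking on monomials, we find
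$$
B(pb)=(Bp)b,\qquad \lambda B(bp)=b\,Bp,\qquad p\in\cP .
$$
Set $h:=-B(Dw)$. Applying $B$ to the identity $(Dw)b+w(Db)=\lambda(Db)w+\lambda b(Dw)$ gives
$$
Db=[h,b]+\lambda B((Db)w).
$$
Each monomial of $Db$ has degree $m+1$ and contains exactly $d_j\neq0$ letters from row $j$. By Lemma \ref{marker}, $B((Db)w)=0$. This proves (i). If $D$ vanishes on row $j$, then $h=0$, and (ii) follows.
\end{proof}

\begin{theorem}\label{formal}
Let $\theta$ be a substitution automorphism of $\hP$ which is tangent to the identity and preserves traces. Then $\theta=\Ad_g$ for some $g\in\hP$ with $g(0)=1$.
\end{theorem}

\begin{proof}
Suppose that every $\theta(Z_{i,s})-Z_{i,s}$ has order at least $m+1$, where $m\ge1$. If $p$ is homogeneous of degree $e$, then $\theta(p)-p$ has order at least $e+m$. Hence $Dp:=\theta(p)_{e+m}$ defines a derivation of $\cP$. Since $\theta$ preserves traces,
\begin{equation}\label{traceD}
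\tr\,(E_jDp)(X)=0\qquad\text{for all } j,\ p \text{ and } X .
\end{equation}
Write $D$ as a finite sum of derivations $D_{\bf d}$, where $D_{\bf d}$ raises multidegrees by ${\bf d}$ and $\sum_id_i=m$. We show that each $D_{\bf d}$ is inner.

Suppose first that ${\bf d}$ has two nonzero entries $d_i$ and $d_j$. By Lemma \ref{twisted}(i), some $D_{\bf d}-[h,\cdot\,]$ vanishes outside row $j$, and in particular on row $i$. By Lemma \ref{twisted}(ii), it is zero.

Suppose next that $d_j=m$ is the only nonzero entry. Then $D_{\bf d}$ maps $\cP^{(j)}$ into itself and agrees there with $E_jD$. By \eqref{traceD} and Lemma \ref{free}, there is $h\in\cP^{(j)}$, homogeneous of degree $m$, such that $D_{\bf d}-[h,\cdot\,]$ vanishes on row $j$. Again it is zero by Lemma \ref{twisted}(ii).

Thus $D=[h^{(m)},\cdot\,]$, where $h^{(m)}$ is homogeneous of degree $m$. The automorphism $\Ad_{1+h^{(m)}}^{-1}\circ\,\theta$ preserves traces, and it changes each generator only by terms of order at least $m+2$. We start with $m=1$ and repeat this step. The product $g:=(1+h^{(1)})(1+h^{(2)})\cdots$ stabilizes in each degree, and $\theta=\Ad_g$.
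\end{proof}

\section{Inner automorphisms and classification}

The construction of $g$ in Theorem \ref{formal} gives no control of its coefficients. In this section, we recover the multiplier norms of $g$ and $g^{-1}$ by placing a long word between them. We then prove the main result.

\begin{proposition}\label{bounded}
Let $g\in\hP$ with $g(0)=1$. Suppose that $gpg^{-1}\in F^\infty({\bf B}_\Lambda)$ and $\|gpg^{-1}\|\le C\|p\|$ for all $p\in\cP$. Then $g$ and $g^{-1}$ belong to $F^\infty({\bf B}_\Lambda)$, and $\|g\|\|g^{-1}\|\le C$. If $C=1$, then $g=1$.
\end{proposition}

\begin{proof}
Fix nonzero $p,q\in\cP$, and write $gp=\sum x_\ba Z_\ba$ and $g^{-1}q=\sum y_\bb Z_\bb$. For $N>\deg p$, put $w:=Z_{1,\omega_N}\cdots Z_{k,\omega_N}$. By Lemma \ref{marker}, applied in each row, the vectors $Z_\ba wZ_\bb$ with $|\ba|\le N$ and $\bb$ arbitrary are orthonormal. In particular $\|pw\|=\|p\|_2$, and so
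$$
\|(gp)\,w\,(g^{-1}q)\|_2\le\|g(pw)g^{-1}\|\,\|q\|_2\le C\|p\|_2\|q\|_2 .
$$
The part of $(gp)w(g^{-1}q)$ of degree at most $N+\deg w$ is the orthogonal sum of the terms $x_\ba y_\bb Z_\ba wZ_\bb$ with $|\ba|+|\bb|\le N$. Therefore
$$
\sum_{|\ba|+|\bb|\le N}|x_\ba|^2|y_\bb|^2\le C^2\|p\|_2^2\|q\|_2^2 .
$$
Letting $N\to\infty$, we obtain
$$
\|gp\|_2\,\|g^{-1}q\|_2\le C\|p\|_2\|q\|_2 .
$$
Both factors on the left are nonzero, so both are finite. Taking suprema over $p$ and $q$ proves the first assertion. If $C=1$, then $\|g\|_2\|g^{-1}\|_2\le1$. As both series have constant term $1$, this forces $g=1$.
\end{proof}

\begin{theorem}\label{main}
Let $\theta$ be an isomorphism of $F^\infty({\bf B}_\Lambda)$ onto $F^\infty({\bf B}_{\Lambda'})$, or of $\cA({\bf B}_\Lambda)$ onto $\cA({\bf B}_{\Lambda'})$. There are a unique geometric isomorphism $\gamma$ and a unique invertible $g\in F^\infty({\bf B}_{\Lambda'})$ with $g(0)=1$ such that
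$$
\theta(f)=g\,\gamma(f)\,g^{-1}\qquad\text{for all } f .
$$
Moreover,
$$
\|\theta\|=\|\theta\|_{cb}=\|\theta^{-1}\|=\|g\|\|g^{-1}\| .
$$
In particular, $\theta$ is implemented by a similarity, and it is contractive if and only if it is geometric.
\end{theorem}

\begin{proof}
Write $\theta=\theta_0\circ\gamma$ as in Proposition \ref{reduction}. By the remark after Lemma \ref{gleason}, $\theta_0$ extends to a substitution automorphism of $\hP'$. By Lemma \ref{cartan} and Theorem \ref{formal}, $\theta_0=\Ad_g$ for a formal series $g$ with $g(0)=1$. By Lemma \ref{continuity} and Proposition \ref{bounded}, $g$ is invertible in $F^\infty({\bf B}_{\Lambda'})$ and
$$
\|g\|\|g^{-1}\|\le\|\theta_0\|\le\|\theta_0\|_{cb}\le\|g\|\|g^{-1}\| .
$$
The same argument applies to $\theta_0^{-1}=\Ad_{g^{-1}}$. Since $\gamma$ is completely isometric, the norm formula follows. If $\theta$ is contractive, then $g=1$ by Proposition \ref{bounded}.

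If $\theta=\Ad_{\widetilde g}\circ\,\widetilde\gamma$ is a second such decomposition, then $\Ad_{\widetilde g^{-1}g}=\widetilde\gamma\circ\gamma^{-1}$ is isometric. Proposition \ref{bounded} gives $\widetilde g=g$, and hence $\widetilde\gamma=\gamma$.
\end{proof}

We can now answer the question stated in the introduction.

\begin{corollary}\label{DPcor}
For $2\le n<\infty$, every quasi-inner automorphism of $F_n^\infty$ is inner. Consequently,
$$
\Aut(F_n^\infty)\cong\big((F_n^\infty)^{-1}/\CC^*\big)\rtimes\Aut(\BB_n),
$$
where $(F_n^\infty)^{-1}$ is the group of invertible elements.
\end{corollary}

\begin{proof}
If $\theta(Z_s)(z)=z_s$ for all $z\in\BB_n$, then $\theta(Z_s)$ has constant term $0$ and linear part $Z_s$. So $\theta$ is tangent to the identity, and the proof of Theorem \ref{main} applies with $\gamma=id$. By the uniqueness statement, $\Ad_g=id$ only when $g$ is a scalar. The description of the group now follows from the split exact sequence of \cite{DP} recalled in the introduction.
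\end{proof}

\begin{corollary}\label{class}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] $F^\infty({\bf B}_\Lambda)$ and $F^\infty({\bf B}_{\Lambda'})$ are isomorphic as algebras.
\item[(ii)] $\cA({\bf B}_\Lambda)$ and $\cA({\bf B}_{\Lambda'})$ are isomorphic as algebras.
\item[(iii)] There are a bijection $\sigma$ between the sets of rows and bijections $\sigma_i:\{1,\ldots,n_i\}\to\{1,\ldots,n'_{\sigma(i)}\}$ such that
$$
\lambda'_{\sigma(i)\sigma(j)}(\sigma_i(s),\sigma_j(t))=\lambda_{ij}(s,t)\qquad\text{for all } i\ne j \text{ and all } s,t .
$$
\end{enumerate}
\end{corollary}

\begin{proof}
By the proof of Proposition \ref{reduction}, each of (i) and (ii) yields an admissible map. Its matrices $[a^i_{s's}]$ have nonzero determinant, so there are bijections $\sigma_i$ with $a^i_{\sigma_i(s)s}\ne0$ for all $s$. Then \eqref{adm} gives (iii). Conversely, the relabeling in (iii) is an admissible map.
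\end{proof}

\section{Outer automorphisms of the noncommutative disc algebra}

From now on $k=1$, and we omit the row index. By the proof of Corollary \ref{DPcor}, each quasi-inner automorphism of $\cA_n$ is implemented by an invertible element of $F_n^\infty$. In this section, we show that this element cannot always be found in $\cA_n$.

Let $\cE_n:=C^*(S_1,\ldots,S_n)$. A {\it free semigroup algebra} is the unital WOT-closed algebra $\mathfrak S$ generated by isometries $W_1,\ldots,W_n$ with orthogonal ranges. We use three known results, valid for $2\le n<\infty$.
\begin{enumerate}
\item[(a)] (Read \cite{Re}, Davidson \cite{Da}.) There is a $*$-representation $\varrho:\cE_n\to B(\cH)$, with $\dim\cH=\infty$, such that $\varrho(\cA_n)$ is WOT-dense in $B(\cH)$.
\item[(b)] (Davidson, Katsoulis and Pitts \cite{DKP}.) Let $\mathfrak W$ be the von Neumann algebra generated by $\mathfrak S$. There is a projection $P\in\mathfrak S$ such that $\mathfrak WP\subset\mathfrak S$ and the range of $P^\perp$ is invariant under $\mathfrak S$. If $P\ne I$, then $S_s\mapsto W_sP^\perp$ extends to a weak-$*$ homeomorphic isomorphism of $F_n^\infty$ onto $\mathfrak SP^\perp$.
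\item[(c)] (Kennedy \cite{Ke}.) If $S_s\mapsto W_s$ extends to a unital weak-$*$ continuous representation of $F_n^\infty$, then $\mathfrak S$ is isomorphic to $F_n^\infty$.
\end{enumerate}

\begin{lemma}\label{central}
There is a net $\{v_\iota\}$ in the closed unit ball of $\cA_n$ such that $\|[v_\iota,f]\|\to0$ for all $f\in\cA_n$, $v_\iota(0)\to0$, and $\varrho(v_\iota)\to I$ strongly.
\end{lemma}

\begin{proof}
Realize $\mathfrak W:=\cE_n^{**}$ in the universal representation of $\cE_n$, taken with infinite multiplicity. The weak operator and weak-$*$ topologies then agree on $\mathfrak W$, so $\mathfrak S:=\cA_n^{**}\subset\mathfrak W$ is a free semigroup algebra. Let $P$ be as in (b). Let $\widetilde\varrho$ be the normal extension of $\varrho$, and let $z\in\mathfrak W$ be the central projection with $\ker\widetilde\varrho=(1-z)\mathfrak W$.

The range of $\widetilde\varrho(P^\perp)$ is invariant under $\varrho(\cA_n)$. By (a), this projection is $0$ or $I$. If it were $I$, then composing the isomorphism in (b) with $\widetilde\varrho$ would extend $\varrho|_{\cA_n}$ to a weak-$*$ continuous representation of $F_n^\infty$. By (c), $B(\cH)$ would be isomorphic to $F_n^\infty$, which has no nonzero nilpotent elements. So $\widetilde\varrho(P^\perp)=0$. It follows that
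$$
z=zP\in\mathfrak WP\subset\cA_n^{**}.
$$

By Goldstine's theorem, $z$ is the weak-$*$ limit of a net $\{v_\iota\}$ in the unit ball of $\cA_n$. As $z$ is central, $[v_\iota,S_s]\to0$ weakly in $\cA_n$ for each $s$. Passing to convex combinations, we may assume that these $n$ commutators tend to zero in norm while still $v_\iota\to z$. Then $\|[v_\iota,f]\|\to0$ for all $f\in\cA_n$.

The contractions $\varrho(v_\iota)$ converge weakly to $I$, and hence strongly. The identity representation of $\cE_n$ is irreducible, and it is not equivalent to $\varrho$ because $F_n^\infty\ne B(\ell^2)$. So its normal extension annihilates $z$, and $v_\iota(0)=\langle v_\iota1,1\rangle\to0$.
\end{proof}

\begin{lemma}\label{almost}
Let $\cF\subset\cA_n$ be finite, let $\epsilon>0$, and let $1<c\le\sqrt2$. There are an invertible $u\in\cA_n$ and an element $w\in\cA_n$ of norm one such that
$$
\|u^{\pm1}\|\le c,\qquad\|\Ad_u^{\pm1}(f)-f\|\le\epsilon\quad(f\in\cF),\qquad\|\Ad_u(w)-w\|\ge1 .
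$$
\end{lemma}

\begin{proof}
Consider the polynomial
$$
\psi(\lambda):=\pi\sqrt{-1}\,\Big(\sum_{l=1}^M\frac1l\Big)^{-1}\sum_{l=1}^M\frac{\lambda^l}l .
$$
The sums $\sum_{l\le M}l^{-1}\sin lt$ are bounded uniformly in $M$ and $t$. So we can fix $M$ such that $|\operatorname{Re}\psi|\le\log c$ on the closed unit disc. Put $u_\iota:=\exp\psi(v_\iota)$. By von Neumann's inequality, $\|u_\iota^{\pm1}\|\le c$. Approximating $e^{\pm\psi}$ uniformly by polynomials and using Lemma \ref{central}, we obtain
$$
\|\Ad_{u_\iota}^{\pm1}(f)-f\|\to0\quad(f\in\cA_n),\qquad u_\iota(0)\to1,\qquad\varrho(u_\iota)\to-I\ \text{ strongly}.
$$
In particular $\liminf\|u_\iota-u_\iota(0)\|\ge2$. Choose $u=u_\iota$ which satisfies the required estimates on $\cF$ and has $\|u-u(0)\|>3/2$.

Let $w_N:=S_{\omega_N}$. By Lemma \ref{marker}, $w_N^*pw_N=p(0)I$ for every polynomial $p$ of degree at most $N$. Since $u\in\cA_n$, it follows that $w_N^*[u,w_N]\to u(0)-u$ in norm. For large $N$, the element $w:=w_N$ therefore satisfies $\|\Ad_u(w)-w\|\ge\|[u,w]\|/\|u\|\ge3/(2\sqrt2)>1$.
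\end{proof}

The passage from almost central elements to outer automorphisms follows a pattern which is familiar for selfadjoint algebras.

\begin{theorem}\label{outer}
For $2\le n<\infty$, the algebra $\cA_n$ has continuum many quasi-inner automorphisms which are pairwise distinct modulo inner automorphisms.
\end{theorem}

\begin{proof}
We choose $u_l,w_l\in\cA_n$, $l\ge1$, by induction. For a sequence $e=(e_1,e_2,\ldots)$ of zeros and ones, put
$$
\theta_{e,0}:=id,\qquad\theta_{e,l}:=\Ad_{u_1^{e_1}\cdots u_l^{e_l}} .
$$
At step $l$ we apply Lemma \ref{almost} with $c=2^{2^{-l}}$ and $\epsilon=2^{-l}/100$. For $\cF$ we take the finite set consisting of the $S_s$, the elements $w_1,\ldots,w_{l-1}$, and all the elements $\theta_{e,l-1}^{-1}(S_s)$. Then $\|\theta_{e,l}^{\pm1}\|\le4$, and
\begin{equation}\label{cauchy}
\|\theta_{e,l}(f)-\theta_{e,l-1}(f)\|\le\frac{4\cdot2^{-l}}{100},\qquad
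\|\theta_{e,l}^{-1}(S_s)-\theta_{e,l-1}^{-1}(S_s)\|\le\frac{2^{-l}}{100}
\end{equation}
for $f\in\{S_1,\ldots,S_n,w_1,\ldots,w_{l-1}\}$. So the uniformly bounded sequences $\theta_{e,l}$ and $\theta_{e,l}^{-1}$ converge on the generators, and hence pointwise on $\cA_n$. Their limits are mutually inverse homomorphisms. The automorphism $\theta_e:=\lim_l\theta_{e,l}$ is quasi-inner, because it is a pointwise limit of inner automorphisms.

If $e$ and $e'$ first differ at the index $l$, then
$$
\|\theta_{e,l}(w_l)-\theta_{e',l}(w_l)\|=\|\theta_{e,l-1}(\Ad_{u_l}(w_l)-w_l)\|\ge\tfrac14 .
$$
Together with \eqref{cauchy}, this gives $\|\theta_e-\theta_{e'}\|\ge\frac14-\frac4{100}>\frac15$. On the other hand, $\cA_n$ is separable and the map $u\mapsto\Ad_u$ is norm continuous. Hence each coset of the group of inner automorphisms is separable in the operator norm, and contains at most countably many of the $\theta_e$. The $\theta_e$ therefore meet continuum many cosets.
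\end{proof}

\section{Automorphisms of the noncommutative spectral ball}

In this section, we apply Theorem \ref{formal} to the domain studied in \cite{SSS}, with no boundedness assumption.

Let $\Omega_\nu$ be the set of $n$-tuples of $\nu\times\nu$ matrices which are jointly similar to a strict row contraction. It is a balanced domain, and $\Omega_1=\BB_n$. The {\it noncommutative spectral ball} $\Omega$ is the disjoint union of the $\Omega_\nu$. A {\it free holomorphic function} on $\Omega$ is a family of holomorphic maps $\Omega_\nu\to M_\nu$ which respects direct sums and similarities. These functions correspond bijectively to the series $f\in\hP$ for which $\sum_mf_m(X)$ converges locally uniformly on every $\Omega_\nu$ (see \cite[Chapter 7]{KV}). An {\it automorphism} of $\Omega$ is a bijection $\Omega\to\Omega$ such that both it and its inverse have free holomorphic coordinates.

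If we substitute a strict row contraction $X$ for $S$ in \eqref{mobius}, the resulting tuple $T$ satisfies
$$
I-\sum_sT_sT_s^*=(1-a^2)(1-aX_{s_0})^{-1}\Big(I-\sum_sX_sX_s^*\Big)(1-aX_{s_0}^*)^{-1}.
$$
So \eqref{mobius} defines an involutive automorphism of $\Omega$. We call compositions of such maps and of unitary changes of the coordinates {\it geometric}. Their restrictions to $\Omega_1$ exhaust $\Aut(\BB_n)$.

\begin{theorem}\label{spectral}
Let $2\le n<\infty$. The automorphisms of $\Omega$ are exactly the maps
$$
G(X)=g(X)\varphi(X)g(X)^{-1},
$$
where $\varphi$ is geometric and $g$ is a free holomorphic function on $\Omega$ with invertible values.
\end{theorem}

\begin{proof}
If $Y=g(X)Xg(X)^{-1}$, then $g(Y)=g(X)$, since $g$ respects similarities. So $X\mapsto Y$ is an automorphism, with inverse $Y\mapsto g(Y)^{-1}Yg(Y)$. Following it by $\varphi$ gives the map in the statement.

Conversely, let $G=(G_1,\ldots,G_n)$ be an automorphism. In the rest of the proof, subscripts of $G$ denote coordinates. After composing on the left with a geometric map, we may assume that $G$ is the identity on $\Omega_1$. Then $\theta(f):=f\circ G$ is a substitution automorphism of $\hP$ tangent to the identity. By Theorem \ref{calculus}, $|\tr p(Y)|\le\nu\|p\|$ for $p\in\cP$ and $Y\in\Omega_\nu$. Hence $|\tr\,(\theta^lp)(X)|\le\nu\|p\|$ on $\Omega_\nu$ for all $l$, and Cauchy's estimates verify the hypothesis of Lemma \ref{cartan}. By Theorem \ref{formal}, $G_s=gZ_sg^{-1}$ for a formal series $g$ with $g(0)=1$. We must show that $g$ and $h:=g^{-1}$ converge on $\Omega$.

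Write each series as $f=f(0)+\sum_tZ_tB_tf$. If $f$ is free holomorphic on $\Omega$, then so is $B_tf$. Indeed, for $X\in\Omega_\nu$ and row vectors $y_1,\ldots,y_n$, the tuple $\left(\begin{smallmatrix}0&y_t\\0&X_t\end{smallmatrix}\right)_t$ lies in $\Omega_{\nu+1}$, and the upper right corner of the value of $f$ there is $\sum_ty_t(B_tf)(X)$.

Applying $B_1$ to the identities $hG_s=Z_sh$ for $s=1,2$, we get
$$
h=B_1G_1+(B_1h)G_1,\qquad(B_1h)G_2=-B_1G_2 .
$$
Fix $\nu$, and read these as identities between matrices of formal power series in the entries of $X$. We have $\det G_2=\det X_2$. Multiplying the second identity on the right by the adjugate of $G_2$ and substituting into the first, we obtain
$$
(\det X_2)\,h=(\det X_2)\,B_1G_1-(B_1G_2)\operatorname{adj}(G_2)\,G_1 .
$$
Thus $(\det X_2)h$ is the Taylor series of a holomorphic function $H_2$ on $\Omega_\nu$. By symmetry, $(\det X_1)h$ is the Taylor series of a holomorphic function $H_1$, and $(\det X_1)H_2=(\det X_2)H_1$ on $\Omega_\nu$.

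The quotients $H_s/\det X_s$ therefore define a holomorphic function outside the set $\{\det X_1=\det X_2=0\}$. This set has codimension two, so the function extends holomorphically to $\Omega_\nu$. Its Taylor series at $0$ is $h$, because the ring of scalar formal power series has no zero divisors. Since $\Omega_\nu$ is balanced, the homogeneous expansion converges locally uniformly. Hence $h$ is free holomorphic on $\Omega$.

The same argument applies to $g$, with the order of all products reversed. One starts from $G_sg=gZ_s$, removes last letters instead of first ones, and uses the tuples $\left(\begin{smallmatrix}X_t&y_t\\0&0\end{smallmatrix}\right)_t$ with column vectors $y_t$. Finally, $gh=1$ shows that the values of $g$ are invertible.
\end{proof}

\end{document}
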